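\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\mathbf{s}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\out}{\textsf{out}}

\title{Vanishing Unawareness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which contracts survive when, with arbitrarily small probability, the agents' vocabulary fails to describe what they care about. For every finite economy, the answer is given by a polynomial-time procedure. It releases a type of an agent when, in some situation, a trade in which she takes part strictly benefits every party not yet released. An individually rational contract survives if and only if it involves only released types. Such a contract can be approximated by a single finite mechanism, whatever the agents believe about the failure and about each other's beliefs. All other trade can be destroyed entirely, under every mechanism. We then apply this to the logic of partial awareness. We construct a model with a countably additive prior in which no finite contract that mentions only properties supports any risk sharing, even with message games, while a single concept supports all of it.
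\end{abstract}

\section{Introduction}

Contract theory usually takes it for granted that the parties can put into words everything that matters to them. Real contracts are incomplete, and unawareness is among the most common explanations \citep{DLR}. \citet{HP} (HP from now on) gave a logic in which this explanation can be examined. A contract is built from finitely many sentences, and an agent can be aware of a \emph{concept} without being aware of the \emph{properties} that define it. HP prove that efficient contracts exist if preferences depend only on what both parties can articulate, and they show by example that concepts can help. But a vocabulary is rarely perfectly adequate. What happens if it is adequate with probability $1-\eps$?

Two well-known results suggest that very little happens. The first is an approximation result: the need to write a contract down does not by itself prevent the parties from coming arbitrarily close to the first best \citep{AF}. The second is the irrelevance theorem of \citet{MT}: parties who can forecast their payoffs can replace descriptions of the world by messages. These are the main obstacles to explaining incomplete contracts by limits on language.

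There have been several responses. \citet{AAF} construct a risk-sharing problem in which no finite contract is of any use. Their prior is not countably additive, and they show that in their setting it cannot be. \citet{KW} study conditions on preferences under which finite contracts approximate complete ones. \citet{Segal} and \citet{HMo} appeal to renegotiation in complex environments. \citet{AFHKT} show that the mechanisms behind the irrelevance theorem are sensitive to perturbations of information. \citet{K08,K10} shows that irrelevance can fail if the parties are asymmetrically informed when they sign, and that such asymmetry is necessary. None of this work says which contracts are lost to a small amount of unawareness when all mechanisms are allowed. We answer that question for all finite economies.

Consider two firms that share a computer, and agree that whichever turns out to have an urgent job will get priority. Both gain on average, although one always loses in the end. Suppose that in a rare circumstance the words of the agreement do not pick out the right way to carry it out. A firm that suspects that this will affect its own urgent job refuses to sign. Then so does a firm that suspects that it will be refused just when it needs the computer, and so on. The agreement can unravel completely, and no mechanism can prevent it. Now suppose that one firm also has some business with a third agent that is sure to benefit both, however slightly. It turns out that the whole agreement can then be saved.

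In general, what matters is whether an agent can be reached by a chain of trades that starts with one from which all parties gain ex post. Our main result (Theorem~\ref{thm:main}) says that an individually rational contract survives exactly when all its parties can be reached in this way. The positive direction uses one finite mechanism, designed without knowing where the language fails or who suspects it. The negative direction holds for mechanisms tailored to the model, and even though some party can always tell what the right way to carry out a deal is. It follows that a little unawareness is harmless when utility is transferable, but can destroy all pure risk sharing. We also obtain the no-contract conclusion of \citet{AAF} with a countably additive prior, by letting the agents have private information when they sign (Theorem~\ref{thm:concept}). In that model, one concept is worth the entire gains from risk sharing.

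The proofs draw on the literature on higher-order beliefs. Unraveling along a chain of beliefs goes back to \citet{Rub}, and \citet{MSh} show that it allows a little adverse selection to shut down a market. To cover all mechanisms, we combine it with the type-dependent welfare weights of \citet{HMy}. In the other direction, \citet{Car} bounds the damage when two agents accept or reject a fixed deal, and \citet{PS} obtain robust implementation when a planner can pay rewards. Our mechanism combines a counting argument in the style of \citet{KM} with small fines in the style of \citet{AM}. To the best of our knowledge, the characterization is new.

\section{A model of almost adequate language}

We first describe the economy as the agents' words present it, and then the models in which those words may fail.

\subsection{Economies}

An \emph{economy} has agents $1,\ldots,n$ and the following ingredients:
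\begin{itemize}
\item A finite set $S$ of \emph{situations}, with a prior $\mu$ of full support.
\item A partition of $S$ for each agent, which describes what she knows when she signs. A \emph{type} is an agent together with an element of her partition. We write $t_i(s)$ for $i$'s type at $s$.
\item A finite set $\mathcal D$ of \emph{deals}, each with a set of at least two \emph{parties}. Deal $a$ gives agent $i$ a payoff $u_i(s,a)\in[-1,1]$, which is $0$ if $i$ is not a party. Making no deal gives everyone $0$.
\end{itemize}
A deal can be an exchange of objects, a payment, or a joint project. A \emph{lottery} is a nonnegative vector $x\in\mathbb R^{\mathcal D}$ with sum at most $1$; with the remaining probability, no deal is made. Its parties are the parties of the deals in its support, and $u_i$ extends linearly to lotteries.

A \emph{plan} $c$ assigns a lottery to each situation. It is \emph{acceptable} if $\sum_s\mu(s\mid t)\,u_i(s,c(s))\ge0$ for each type $t$ of each agent $i$.\footnote{HP require a nonnegative gain in every state that the agent considers possible. Taking expectations is the usual interim participation constraint, and leaves room for insurance.} The distance between plans $c$ and $c'$ is $\sum_s\mu(s)\|c(s)-c'(s)\|_1$. For the rest of the paper, we fix an economy and a number $B\ge 2n+3$.

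\subsection{Models}

HP's language has names for objects, unary predicates (properties), and concept symbols. It is closed under Boolean connectives, quantifiers $\forall x$ over objects and $\forall Y$ over properties, and operators $A_i$ and $K_i$. A model has a set $\Omega$ of states. Each agent has a partition of $\Omega$ into \emph{cells}, and on each cell a set of symbols that she is aware of. At each state, a predicate denotes a set of objects, and a concept denotes a finite Boolean combination of predicates. The sentence $\forall Y\varphi$ is true if $\varphi$ is true whenever $Y$ is replaced by a Boolean combination of predicates. The sentence $A_i\varphi$ is true if $i$ is aware of every symbol in $\varphi$, and $K_i\varphi$ is true if, in addition, $\varphi$ holds throughout $i$'s cell. We call the symbols that all agents are aware of at all states the \emph{vocabulary}.

A \emph{model of the economy} is such a model, together with a common prior $\Pr$ and payoffs $U_i(\w,o)\in[-B,B]$ for the objects $o$, such that the following hold:
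\begin{itemize}
\item There are finitely many objects. Each is a \emph{version} of a deal, has the same parties, and gives $0$ to the other agents. One version of each deal is its \emph{default}, which we identify with the deal.
\item There are sentences $\psi_s$, $s\in S$, in the vocabulary, exactly one of which is true at each state. We write $\s(\w)=s$ if $\psi_s$ is true at $\w$. The distribution of $\s$ is $\mu$, and $t_i(\s)$ is constant on each of $i$'s cells.
\end{itemize}
A version $o$ of $a$ is \emph{sound} at $\w$ if $U_i(\w,o)=u_i(\s(\w),a)$ for all $i$. The language \emph{fails} at $\w$ if some default is not sound there. For a cell $\kappa$ with type $t$, let
\[
e(\kappa)=\Pr(\text{failure}\mid\kappa)+\sum_s\big|\Pr(\s=s\mid\kappa)-\mu(s\mid t)\big| .
\]

\begin{definition}
An \emph{$\eps$-model} is a model of the economy with countably many states, each of positive probability, such that $\sum_\kappa\Pr(\kappa)e(\kappa)\le\eps$ for each agent, where $\kappa$ ranges over her cells.
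\end{definition}

Thus, the economy is nearly right about payoffs and about beliefs concerning $S$. Nothing further is assumed about what agents believe about failures, or about each other's beliefs and awareness. As in HP, an agent's cell can depend on a property that she is unaware of. She can then tell two objects apart without being able to say how they differ.

\subsection{Mechanisms}

To allow for the remedy of Maskin and Tirole, we add messages to HP's contracts. A \emph{mechanism} has a finite set $\Lambda$ of sentences, exactly one of which is true at each state, and a set of messages for each agent. Given the true sentence and the messages, it selects a lottery over objects and a nonnegative fine for each agent. Fines are subtracted from payoffs and thrown away; payments between agents are deals. Each agent has a message \out, which ensures that she is neither fined nor a party to the selected lottery. The mechanism is \emph{articulable} if $\Lambda$ uses only the vocabulary. It is a \emph{simple contract} if the only other message is ``sign'', there are no fines, and nothing happens unless everyone signs.

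The sentences may contain quantifiers and modal operators. The message sets may be infinite, so multistage procedures are included through their normal forms. We take all functions to be measurable. An \emph{equilibrium} is a Bayesian Nash equilibrium, possibly mixed, in which each agent's message depends on her cell. Because of \out, in an equilibrium
\begin{equation}\label{eq:ir}
\text{each agent's expected payoff, given her information, is nonnegative.}
\end{equation}
The plan \emph{induced} by an equilibrium gives $a$, at $s$, the probability that some version of $a$ is chosen conditional on $\s=s$. A simple contract \emph{achieves} $c$ if it is an equilibrium for everyone to sign, and doing so induces $c$ using only sound versions.

\section{Contracts that survive unawareness}

We start by making the example from the introduction precise.

\begin{ex}\label{ex:one}
There are two firms and two equally likely situations, according to which firm has the urgent job. Neither firm knows the situation. The only deal gives $1$ to the firm with the urgent job and $-1/2$ to the other, so always making it is worth $1/4$ to each.

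Now let $k$ be uniform on $\{0,\ldots,N-1\}$. The firm that will have the urgent job observes $k$, and the other observes $k+1 \bmod N$. Neither learns anything about the situation. If $k=N-1$, there is a right and a wrong version of the deal. The firms can neither distinguish nor describe them, and guessing has negative expected payoff for both.

Fix any mechanism and equilibrium, and let $x_k$ be the probability that the number is $k$ and the deal is made. For $1\le z\le N-2$, the firms that observe $z$ get at most $x_z-x_{z-1}/2$ in total. Those that observe $N-1$ get at most $-x_{N-2}/2$. By (\ref{eq:ir}), $x_{N-2}=0$, so $x_{N-3}=0$, and so on down to $x_0=0$. The firms that observe $0$ then force $x_{N-1}=0$. A problem of probability $1/N$ has eliminated all trade. \hfill$\blacksquare$
\end{ex}

The trouble is that each firm gains only when the other loses. The following definition isolates this feature.

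\begin{definition}
Let $Z$ be a set of types. A \emph{$Z$-improvement} is a pair $(s,x)$ of a situation and a lottery such that some party $i$ of $x$ has $t_i(s)\in Z$, and every such party has $u_i(s,x)>0$. The set $Z$ is a \emph{trap} if there is no $Z$-improvement.
\end{definition}

Start with the set $Z$ of all types. As long as there is a $Z$-improvement $(s,x)$, remove from $Z$ the types that the parties of $x$ have at $s$. Call the removed types \emph{released}, and let $Z^*$ be the set that remains.

\begin{proposition}\label{pro:trap}
$Z^*$ is the largest trap, so it does not depend on the choices made. If the payoffs are rational, it can be computed in polynomial time.
\end{proposition}

A pair $(s,a)$ is \emph{viable} if every party of $a$ has a released type at $s$. A plan $c$ is \emph{viable} if $(s,a)$ is viable whenever $a$ is in the support of $c(s)$.

\begin{ex}
In Example~\ref{ex:one}, the two types form a trap. Add a third agent, and a deal between her and firm 1 that gives each of them a tiny gain. This releases both. In the situation where firm 2 has the urgent job, the original deal now benefits its only unreleased party. So firm 2 is released too, and every plan is viable. \hfill$\blacksquare$
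\end{ex}

We can now state the main result. All proofs are in the sections that follow the references.

\begin{thm}\label{thm:main}
For every plan $c$, the following are equivalent:
\begin{enumerate}
\item[(a)] The plan $c$ is acceptable and viable.
\item[(b)] For all $\delta>0$, there exist $\eps>0$ and a mechanism with finitely many messages and $\Lambda=\{\psi_s:s\in S\}$ that, in every $\eps$-model, has an equilibrium inducing a plan within $\delta$ of $c$.
\item[(c)] For all $\delta>0$, there exists $\eps>0$ such that, in every $\eps$-model, some articulable mechanism has an equilibrium inducing a plan within $\delta$ of $c$.
\end{enumerate}
\end{thm}

We say that such a plan \emph{survives}. The equivalence of (b) and (c) says that, in the worst case, it does not help a designer to know the model. By (a), the surviving plans form a polytope, so the best one for a linear objective can be found by linear programming. The theorem follows from two sharper results.

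\begin{thm}\label{thm:pos}
Suppose that $c$ is viable and gives every released type a strictly positive expected payoff. Then there exist a constant $L$ and a mechanism, with finitely many messages and $\Lambda=\{\psi_s:s\in S\}$, with the following property. For all $\eps$, every $\eps$-model has an equilibrium in which, with probability at least $1-L\eps$, the language does not fail, nobody is fined, and the lottery $c(\s)$ is selected.
\end{thm}

The mechanism first offers the improvements that released the types, on rapidly decreasing scales. This keeps almost everyone from walking away. It then moves toward $c$ in small steps, going as far as the most reluctant agent permits.

\begin{thm}\label{thm:neg}
For all $\eps>0$, there is a finite $\eps$-model such that the following hold:
\begin{enumerate}
\item[(a)] Every cell has exactly the beliefs of its type about the situation.
\item[(b)] At every state, for every deal, some party can identify a sound version once she learns the situation.
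\item[(c)] Every equilibrium of every articulable mechanism induces an acceptable and viable plan.
\item[(d)] If one concept is added to the vocabulary, every acceptable plan is achieved by an articulable simple contract.
\end{enumerate}
\end{thm}

Part (c) says that the types in $Z^*$ do not trade at all. Part (d) says that the loss is due to language: with the same information and one more word, nothing is lost. By (b), the parties have the information that the missing word would supply, but no message game can put it to use.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item[(a)] No trade is the only surviving plan if and only if there is no situation in which a nonzero lottery strictly benefits all its parties.
\item[(b)] Suppose that, for some $\tau>0$ and all $i\ne j$, there is a deal with parties $i$ and $j$ that always gives $-\tau$ to $i$ and $\tau$ to $j$. Then for every acceptable plan, some surviving plan gives each type the same expected payoff.
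\end{enumerate}
\end{corollary}

Part (a) applies to \emph{pure risk sharing}, where deals redistribute a single good among their parties, and utility in each situation is increasing and concave in that good. In every nonzero lottery, some party's expected transfer is nonpositive, so by Jensen's inequality she does not gain. The no-trade theorem of \citet{MS} requires the status quo to be efficient ex ante. Part (a) says that, with a little unawareness and suitable higher-order beliefs, efficiency ex post is enough. Part (b) explains why no loss appears in models with transferable utility.

\section{The value of a concept}

The model in Theorem~\ref{thm:neg} depends on $\eps$. One might hope that, in a fixed model, agents who become aware of enough properties can do almost as well as they could with a complete language. They cannot.

\begin{thm}\label{thm:concept}
Every economy has a model with a standard Borel state space, a countably additive prior, countably many predicates, and one concept $C$, in which each agent has exactly the beliefs of her type about the situation, and the following hold:
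\begin{enumerate}
\item[(a)] The concept $C$ holds of exactly the sound objects. For all $\eps>0$, some Boolean combination of predicates has the same extension as $C$ with probability at least $1-\eps$.
\item[(b)] The plans induced by equilibria of mechanisms that do not mention $C$ are exactly the acceptable and viable plans, even if the agents are aware of every predicate.
\item[(c)] Every acceptable plan is achieved by a simple contract that mentions only $C$ and the sentences $\psi_s$.
\end{enumerate}
\end{thm}

For pure risk sharing, the theorem says that the right objects can be described with any desired accuracy, and yet contracts based on such descriptions are worthless. Agents who are aware of $C$, and of none of the properties that determine which version is sound, can share risk as well as if the language never failed. This is possible because the definition of a concept, although finite at each state, need not come from one finite list fixed in advance.

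\section{Conclusion}

We have characterized the contracts that survive a vanishing amount of unawareness, and shown that a concept of which agents are only partially aware can make the difference between full risk sharing and none.

The characterization has limits. It is a worst-case statement about higher-order beliefs. The positive direction assumes that the situation can be verified and that small fines can be imposed, and it provides one good equilibrium without ruling out others. Most importantly, as in HP, the sentences of a contract are fixed before it is played. Theorem~\ref{thm:concept} covers every negotiation that stays within a fixed finite vocabulary. It does not cover agents who keep introducing new verifiable words in response to what they learn. It would be interesting to know when they have an incentive to do so.

\section{More on traps}

\begin{proof}[Proof of Proposition~\ref{pro:trap}]
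Suppose that $Z'$ is a trap, $Z'\subseteq Z$, and $(s,x)$ is a $Z$-improvement. No party of $x$ has her type at $s$ in $Z'$, for otherwise $(s,x)$ would be a $Z'$-improvement. So the procedure never removes a member of a trap. Since it stops at a trap, it stops at the largest one.

Each step removes a type, so it remains to find a $Z$-improvement at a given $s$ in polynomial time. Let $I=\{i:t_i(s)\in Z\}$, and start with $\mathcal D'=\mathcal D$. By linear programming, compute the set $J$ of those $i\in I$ for which some lottery $x^i$ supported on $\mathcal D'$ has $u_i(s,x^i)>0$ and $u_j(s,x^i)\ge0$ for all $j\in I$. Delete from $\mathcal D'$ all deals with a party in $I\setminus J$, and repeat until nothing is deleted.

A $Z$-improvement supported on $\mathcal D'$ witnesses that its parties in $I$ belong to $J$, so its deals are never deleted. Hence, if $J=\emptyset$ at the end, there is no $Z$-improvement at $s$. Otherwise, the average of the lotteries $x^i$, $i\in J$, is one.
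\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We use the equivalence in Theorem~\ref{thm:main}. For (a), if there is no such lottery, then the set of all types is a trap, and no deal is viable. If $x$ is such a lottery at $s$, then the plan that selects $x$ at $s$ and no deal elsewhere is acceptable and viable.

For (b), no situation has both a released type and a type in $Z^*$, since a payment from the former to the latter would be a $Z^*$-improvement. Let $S^*$ consist of the situations where all types are in $Z^*$. If $s\in S^*$, then $\sum_iu_i(s,a)\le0$ for all $a$. For otherwise, we could add to $a$ payments among its parties that divide the surplus equally, and scale the result down to a $Z^*$-improvement. So under an acceptable plan the types in $Z^*$ get at most $0$ in total, and hence each gets exactly $0$. Replacing the plan by no deal on $S^*$ makes it viable and changes no type's expected payoff.
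\end{proof}

\section{More on mechanisms}\label{sec:pos}

In this section, we prove Theorem~\ref{thm:pos}. Let $(s_1,x_1),\ldots,(s_R,x_R)$ be the improvements used to compute $Z^*$. If $R=0$, then $c$ makes no deals, and the mechanism that does nothing suffices. So assume that $R\ge1$.

A type removed at step $r$ has \emph{rank} $r$. Let $J_r$ be the set of agents $i$ such that $t_i(s_r)$ has rank $r$. Every type of rank $r$ arises in this way, and $u_i(s_r,x_r)>0$ for $i\in J_r$. Every party of $x_r$ has a type of rank at most $r$ at $s_r$. Thus, a type of rank $r$ is not affected by the earlier improvements.

For $\eta\in(0,1]$, define
\[
\beta=\min_{i,s}\mu(s\mid t_i(s)),\qquad
h=\frac{\beta}{4n}\min_{r,\ i\in J_r}u_i(s_r,x_r),\qquad
\eta_r=\eta\,(h/4)^r,\qquad
b(s)=\sum_{r:\,s_r=s}\eta_rx_r .
\]
Since $h\le1$, we have $\sum_{r'>r}\eta_{r'}\le\eta_rh/3$ and $\sum_r\eta_r\le\eta$. So $b$ is a viable plan. It gives a type of rank $r$ an expected payoff of at least $4nh\eta_r-\eta_rh/3>0$ and at most $\eta$.

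Let $2\gamma>0$ be the least expected payoff of a released type under $c$, and choose $\eta\le\gamma$. Put $\Delta_i(s)=u_i(s,c(s))-u_i(s,b(s))$. Then $|\Delta_i|\le2$, and
\begin{equation}\label{eq:delta}
\sum_s\mu(s\mid t)\Delta_i(s)\ge\gamma\quad\text{for every released type $t$ of $i$.}
\end{equation}
Finally, let $f=\eta_Rh/4$, $\alpha=f/B$, and $T=\lceil2/f\rceil$. The only fine will be $f$, which can be made as small as we like by decreasing $\eta$.

Each agent sends \out\ or a \emph{level} in $\{0,\ldots,T\}$. An agent is \emph{active} at $s$ if her type there is released. The mechanism ignores inactive agents and uses only default versions. If nobody is active, it does nothing. Otherwise, when $\psi_s$ is true, it proceeds as follows:
\begin{itemize}
\item If some active agent sends \out, it selects $\sum\eta_rx_r$, where the sum is over those $r$ such that $s_r=s$ and no party of $x_r$ sends \out. Nobody is fined.
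\item If not, let $m$ be the lowest level sent by an active agent. It selects $(1-m/T)\,b(s)+(m/T)\,c(s)$. If $m<T$, every active agent who sent $m$ is fined $f$.
\end{itemize}
Since $b$ and $c$ are viable, \out\ has the required effect. Fix an $\eps$-model.

\begin{lemma}\label{lem:stay}
There is a set $H$ of cells with released types such that the following hold:
\begin{enumerate}
\item[(a)] If no cell in $H$ sends \out, then every cell in $H$ gets a positive expected payoff from level $0$.
\item[(b)] The probability that the language fails or that some active agent's cell is not in $H$ is at most $(1+4n/\beta)^R(1+n/\alpha)\,\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat cells of different agents as distinct, and write $r(\kappa)$ for the rank of $\kappa$'s type. For a set $H'$ of cells, let $G_r(H')$ be the event that $\s=s_r$, the language does not fail, and all parties of $x_r$ have their cells in $H'$. Let $H^0$ consist of the cells $\kappa$ with a released type and $e(\kappa)\le\alpha$. As $\alpha\le\beta/2$,
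\begin{equation}\label{eq:half}
\Pr(\s=s_{r(\kappa)}\mid\kappa)\ge\beta/2\quad\text{for }\kappa\in H^0 .
\end{equation}
Let $H^{l+1}$ consist of those $\kappa\in H^l$ such that
\begin{equation}\label{eq:keep}
\Pr\big(G_{r(\kappa)}(H^l)\mid\kappa\big)\ge\frac1{2n}\Pr(\s=s_{r(\kappa)}\mid\kappa),
\end{equation}
and let $H=\bigcap_lH^l$. The events $G_r(H^l)$ decrease to $G_r(H)$. So, by (\ref{eq:half}) and (\ref{eq:keep}), $\Pr(G_{r(\kappa)}(H)\mid\kappa)\ge\beta/(4n)$ for all $\kappa\in H$.

For (a), let $\kappa\in H$ have rank $r$ and send level $0$. Whichever case of the mechanism applies, at $s_{r'}$ the lottery $x_{r'}$ is included with weight $\eta_{r'}$ exactly when none of its parties sends \out, and nothing else is selected. Consider first the states without failure. The lottery $x_r$ never hurts the agent and is included on $G_r(H)$, so it contributes at least $\eta_rh$ in expectation. Earlier lotteries contribute $0$, and later ones at least $-\eta_rh/3$. The states with failure contribute at least $-B\alpha=-f$, and the fine is at most $f$. The total is at least $\eta_rh(1-1/3-1/2)>0$.

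For (b), let $V_1$ be the event that the language fails or some agent's cell has $e(\kappa)>\alpha$. By Markov's inequality, $\Pr(V_1)\le(1+n/\alpha)\eps$. Let $V_{r+1}$ be the union of $V_r$ and the event that some agent has a cell of rank $r$ outside $H$. The event in (b) is contained in $V_{R+1}$, so it suffices to show that $\Pr(V_{r+1})\le(1+4n/\beta)\Pr(V_r)$.

Let $F_r$ be the set of cells of rank $r$ in $H^0\setminus H$. Let $D_r$ be the event that $\s=s_r$ and some agent in $J_r$ has her cell outside $H$. A state lies in at most $n$ cells, so
\begin{equation}\label{eq:count}
\sum_{\kappa\in F_r}\Pr(\kappa\cap\{\s=s_r\})\le n\Pr(D_r).
\end{equation}
Suppose that $\w\in D_r\setminus V_r$. At $\w$ the language does not fail, the parties of $x_r$ outside $J_r$ have their cells in $H$, and those in $J_r$ have their cells in $H^0$. Take the largest $l$ such that all these cells are in $H^l$. Then $\w\in\kappa\cap G_r(H^l)$ for some $\kappa\in F_r\cap(H^l\setminus H^{l+1})$. Each $\kappa\in F_r$ is removed at a unique stage $l$, at which (\ref{eq:keep}) is false. Therefore
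\[
\Pr(D_r\setminus V_r)\le\frac1{2n}\sum_{\kappa\in F_r}\Pr(\kappa\cap\{\s=s_r\})\le\frac12\Pr(D_r),
\]
so $\Pr(D_r)\le2\Pr(V_r)$. By (\ref{eq:half}) and (\ref{eq:count}),
\[
\Pr(V_{r+1}\setminus V_r)\le\sum_{\kappa\in F_r}\Pr(\kappa)\le\frac{2n}\beta\Pr(D_r)\le\frac{4n}\beta\Pr(V_r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Consider the restricted game in which cells in $H$ may not send \out. Its strategy profiles form a countable product of finite-dimensional simplices. Each cell's payoff is continuous in the product topology, being a uniformly convergent sum over states. So the best-response correspondence has a closed graph and nonempty convex values. Every such correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point \citep{Gl}. Hence the restricted game has an equilibrium. By Lemma~\ref{lem:stay}(a), it is an equilibrium of the unrestricted game.

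Fix this equilibrium, and include the agents' randomizations in the probability space. Let $Y_k$ be the event that the language fails, or some active agent sends \out\ or a level below $k$. Lemma~\ref{lem:stay}(b) bounds $\Pr(Y_0)$.

Fix $k<T$ and an agent $i$. Let $X$ be the event that $i$ is active and sends $k$. On $X$, let $\Gamma$ be the change in her payoff if she sends $k+1$ instead. This change never increases her fine, and it raises $m$ by at most one, so $T\Gamma\ge-2B$. On $X\setminus Y_k$, we have $m=k$, and there are two cases.
\begin{itemize}
\item If $i$ is the only active agent who sends $k$, then $m$ rises by one, so $T\Gamma\ge\Delta_i(\s)$.
\item If not, the lottery is unchanged and $i$ escapes the fine, so $T\Gamma=Tf\ge2\ge\Delta_i(\s)$.
\end{itemize}
Thus, $T\Gamma\ge\Delta_i(\s)-(2B+2)\mathbf 1_{Y_k}$ throughout $X$. The event $X$ depends only on $i$'s cell and her own randomization. So (\ref{eq:delta}) and the definition of an $\eps$-model give $\E[\Delta_i(\s)\mathbf 1_X]\ge\gamma\Pr(X)-2\eps$. In equilibrium, $\E[\Gamma\mathbf 1_X]\le0$. Hence $\gamma\Pr(X)\le(2B+2)\Pr(Y_k)+2\eps$. Summing over the agents,
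\[
\Pr(Y_{k+1})\le\Pr(Y_k)+\frac n\gamma\big((2B+2)\Pr(Y_k)+2\eps\big).
\]
It follows that $\Pr(Y_T)\le L\eps$, where $L$ depends only on the economy, $B$, $c$, and $\eta$. Outside $Y_T$, the language does not fail and every active agent sends $T$. So $c(\s)$ is selected and nobody is fined.
\end{proof}

\section{More on concepts}

In this section, we prove Theorems~\ref{thm:neg}, \ref{thm:main}, and~\ref{thm:concept}. We need three lemmas. The first says that quantifiers cannot stand in for a missing predicate.

\begin{lemma}\label{lem:flip}
Suppose that the language and the awareness sets are the same at all states. Let $\pi$ be an involution of $\Omega$ that maps each agent's cells onto cells of that agent, complements the extension of a predicate $Q$, and preserves the extensions of all other predicates. Then a sentence that mentions neither $Q$ nor a concept has the same truth value at $\w$ and $\pi(\w)$.
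\end{lemma}

\begin{proof}
For a sentence $\varphi$ without concepts, let $\varphi'$ result from replacing $Q$ by $\neg Q$. We show that $\varphi$ holds at $\w$ iff $\varphi'$ holds at $\pi(\w)$, by induction on the number of predicate quantifiers, with a subinduction on length. Atoms, connectives, and object quantifiers are immediate. The cases of $A_i$ and $K_i$ follow because $\varphi$ and $\varphi'$ have the same symbols and $\pi$ maps cells onto cells.

For $\forall Y\varphi$, the instance $\varphi[Y/\chi]$ is sent to $\varphi'[Y/\chi']$. Every Boolean combination $\chi$ has the same symbols and extensions as $(\chi')'$, so the two are interchangeable in any sentence. Thus, the instances $\varphi'[Y/\chi']$ all hold iff $\forall Y\varphi'$ does.
\end{proof}

The second lemma provides weights under which the types in $Z^*$ have almost nothing to gain. The weights can differ from one situation to another.

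\begin{lemma}\label{lem:weights}
For all $\delta>0$, there exist $\rho>1$ and integers $d_i(s)\ge0$ such that, for every nonviable pair $(s,a)$,
\[
\sum_i\rho^{d_i(s)}\big(u_i(s,a)-\delta\big)<0,
\]
where $i$ ranges over the parties of $a$ with $t_i(s)\in Z^*$.
\end{lemma}

\begin{proof}
Fix a situation $s$ with a nonviable deal, and let $I=\{i:t_i(s)\in Z^*\}$. For $i\in I$, let $v_i(a)=u_i(s,a)-\delta$ if $i$ is a party of $a$, and $v_i(a)=0$ otherwise. Every probability distribution $x$ on the nonviable deals has $v_i(x)<0$ for some $i\in I$, since otherwise $(s,x)$ would be a $Z^*$-improvement. By the minimax theorem, there is a nonnegative $\theta\in\mathbb R^I$ with $\sum_i\theta_iv_i(a)<0$ for all nonviable $a$.

The strictly positive vectors $\theta$ with this property thus form a nonempty open cone. For all $\rho$ close enough to $1$, this cone contains a vector whose entries are nonnegative integer powers of $\rho$. Choose one $\rho$ that works for all $s$, and let the remaining $d_i(s)$ be $0$.
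\end{proof}

We now choose signals that make each agent's weight a function of her own information. Given $\delta\in(0,1/2]$, take $\rho$ and $d_i(s)$ from Lemma~\ref{lem:weights}, let $\bar d=\max_{i,s}d_i(s)$, and fix an integer $N>\bar d/\delta$. For $s\in S$ and $k\in\{0,\ldots,N-1\}$, define
\[
z_i=(k+d_i(s))\bmod N,\qquad
w_i=\begin{cases}\rho^{z_i}&\text{if }t_i(s)\in Z^*,\\0&\text{otherwise,}\end{cases}\qquad
p(k)=\begin{cases}\delta&\text{if }k<N-\bar d,\\1/2&\text{otherwise.}\end{cases}
\]
If $k$ is uniform and independent of $\s$, then so is $z_i$. Let $j(s,k,a)$ be a party of $a$ whose weight $w_i$ is least, with ties broken by index.

\begin{lemma}\label{lem:collapse}
Consider a model of the economy with a uniform random variable $k$ independent of $\s$, in which each agent $i$ knows $z_i$. Suppose that all versions of $a$ are sound if $(\s,a)$ is viable. Suppose also that every unsound version of $a$ gives at most $2$ to $j(\s,k,a)$ and $-B$ to each other party. Given an equilibrium of a mechanism, let $g(s,k,a)$ (resp., $\ell(s,k,a)$) be the probability that $s$ and $k$ occur and a sound (resp., unsound) version of $a$ is chosen. If
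\begin{equation}\label{eq:lemon}
\ell(s,k,a)\ge p(k)\,g(s,k,a)\quad\text{for all $k$ and all nonviable $(s,a)$,}
\end{equation}
then the induced plan is acceptable and viable.
\end{lemma}

\begin{proof}
Let $U_i$ denote $i$'s payoff before fines. Agent $i$ knows $w_i$, which is nonnegative, so (\ref{eq:ir}) gives $\E\sum_iw_iU_i\ge0$. Viable pairs contribute nothing to this sum, since their parties have weight $0$.

Fix $k$ and a nonviable pair $(s,a)$, and let $\bar w>0$ be the largest weight of a party of $a$. If $k<N-\bar d$, then $z_i=k+d_i(s)$ for all $i$, and Lemma~\ref{lem:weights} gives $\sum_iw_iu_i(s,a)\le\delta n\bar w$. For other $k$, the sum is at most $n\bar w$. In both cases, a sound version has weighted payoff at most $2np(k)\bar w$. Some party other than $j(s,k,a)$ has weight $\bar w$, so an unsound version has weighted payoff at most $(2-B)\bar w$. By (\ref{eq:lemon}), the contribution of $(s,k,a)$ is at most
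\[
\big(2np(k)\,g+(2-B)\,\ell\big)\bar w\le(2n+2-B)\,\ell\,\bar w\le-\ell\,\bar w .
\]
Since the total is nonnegative, every such $\ell$ is $0$, and by (\ref{eq:lemon}) so is every such $g$. Hence the induced plan is viable, and only sound versions are chosen. Averaging (\ref{eq:ir}) over the information consistent with a type shows that the plan is acceptable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Choose $\delta\le\min\{1/2,\ \eps/(|\mathcal D|+1)\}$. A state is a triple $(s,k,q)$, where $s$ has distribution $\mu$, $k$ is uniform and independent of $s$, and $q$ has a bit $q_{i,s',a}$ for each agent $i$, situation $s'$, and deal $a$. Given $(s,k)$, the bits are independent, and $q_{i,s',a}=1$ with probability $p\big((z_i-d_i(s'))\bmod N\big)$. For $s'=s$, this probability is $p(k)$. Agent $i$ observes $t_i(s)$, $z_i$, and her own bits. The distribution of her bits depends only on $z_i$, which is independent of $s$. This proves (a).

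The versions of $a$ are $(a,0)$, the default, and $(a,1)$. If $(s,a)$ is viable, both are sound. Otherwise, let $j=j(s,k,a)$. The version $(a,q_{j,s,a})$ is sound. The other version gives $u_j(s,a)+1$ to $j$ and $-B$ to every other party. Given $s$, agent $j$ can compute $k$ from $z_j$, which proves (b). The language fails with probability at most $|\mathcal D|\delta+\bar d/N\le\eps$.

There are predicates $P_s$, $E_k$, and $Q_{i,s',a}$ that record the coordinates of the state; at each state, each of them holds of all objects or of none. There is also a predicate that holds of the two versions of $a$, for each $a$, and one that holds of the defaults. We take $\psi_s$ to be $\forall xP_s(x)$. The concept $C$ is interpreted at each state as a Boolean combination that holds of exactly the sound objects. All agents are aware of all symbols except $C$ and the predicates $Q_{i,s',a}$. This is a finite $\eps$-model.

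For (d), let $c$ be acceptable. Take the simple contract that selects $c(s)$ when $\psi_s$ holds, using $(a,0)$ if it satisfies $C$ and $(a,1)$ otherwise. By (a), if the others sign, then each cell gets the expected payoff of its type by signing, and this is nonnegative.

For (c), fix an equilibrium of an articulable mechanism. By Lemma~\ref{lem:collapse}, it suffices to prove (\ref{eq:lemon}). Fix $k$ and a nonviable pair $(s,a)$, let $j=j(s,k,a)$, and consider the bit $q_{j,s,a}$. Let $\iota$ be a value of the rest of $j$'s information that is consistent with $(s,k)$. Given $\iota$, the bit is $1$ with probability $p=p(k)$, independently of all other coordinates. Flipping it changes neither the other agents' cells nor, by Lemma~\ref{lem:flip}, the true sentence in $\Lambda$. So it affects the mechanism only through $j$'s message.

For $v,v'\in\{0,1\}$, suppose that $j$ uses the equilibrium strategy of her cell $(\iota,v)$. Let $y_v(v')$ be the resulting probability, given $\iota$, that $\s=s$ and $(a,v')$ is chosen. Let $\Pi_v$ be her expected payoff, fines included, computed as if both versions of $a$ gave her $u_j(s,a)$ at $s$. Neither quantity depends on the true value of the bit, and $\Pi_v$ is finite by (\ref{eq:ir}). Since $\iota$ and $s$ determine $k$, her actual payoff when the bit is $v'$ is $\Pi_v+y_v(1-v')$. Neither of the two cells gains by imitating the other, so
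\[
\Pi_0+y_0(1)\ge\Pi_1+y_1(1)\qquad\text{and}\qquad\Pi_1+y_1(0)\ge\Pi_0+y_0(0).
\]
Adding gives $y_0(1)+y_1(0)\ge y_0(0)+y_1(1)$. As $p\le1/2$,
\[
(1-p)y_0(1)+p\,y_1(0)\ \ge\ p\big(y_0(0)+y_1(1)\big)\ \ge\ p\big((1-p)y_0(0)+p\,y_1(1)\big).
\]
The left side is the probability, given $\iota$, that $\s=s$ and the unsound version of $a$ is chosen. The right side is $p$ times the corresponding probability for the sound version. Multiplying by $\Pr(\iota)$ and summing over $\iota$ gives (\ref{eq:lemon}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that (a) holds. If no type is released, then $c$ makes no deals and (b) is trivial. Otherwise, take the plan $b$ of Section~\ref{sec:pos} with $\eta=1$. For $\theta\in(0,1)$, the plan $(1-\theta)c+\theta b$ satisfies the hypothesis of Theorem~\ref{thm:pos} and is within $2\theta$ of $c$. The equilibrium given by that theorem induces a plan within $2\theta+2L\eps$ of $c$. Choosing first $\theta$ and then $\eps$ gives (b).

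Clearly (b) implies (c). Finally, the acceptable and viable plans form a closed set. If $c$ is not in it, then by Theorem~\ref{thm:neg}(c), condition (c) fails for every $\delta$ less than the distance from $c$ to that set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concept}]
For each $m\ge1$, carry out the construction preceding Lemma~\ref{lem:collapse} with $\delta=2^{-m}$, obtaining $N_m$, $\bar d_m$, $p_m$, and signals $z_i^m$. Draw $s$ according to $\mu$, and independently draw each $k_m$ uniformly from $\{0,\ldots,N_m-1\}$. Given these, draw independent bits $q_m$, where $q_m=1$ with probability $p_m(k_m)$. Then $\Pr(q_m=1)\le2^{-m}+\bar d_m/N_m\le2^{1-m}$, so almost surely only finitely many bits are $1$. Let $\Omega$ consist of the triples $(s,(k_m)_m,(q_m)_m)$ with this property.

Agent $i$ observes $t_i(s)$ and $(z_i^m)_m$, and nobody observes the bits. The sequence $(z_i^m)_m$ is independent of $s$, so $i$ has the beliefs of her type.

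Each deal has two versions, as before, and both are sound if $(s,a)$ is viable. Otherwise, $(a,\sum_mq_m\bmod2)$ is sound, and the other version gives $-B$ to every party. As before, predicates record $s$ and each $k_m$, and identify the deals and the defaults. A predicate $Q_m$ records $q_m$. Awareness is the same at all states, and includes the predicates $P_s$.\footnote{Every sentence defines a Borel set. Quantifiers give countable intersections. So does $K_i$, since a state in $i$'s cell is determined, in a Borel way, by her signals, a situation, and a bit sequence with finitely many ones.}

Let $\chi_m$ be a Boolean combination of predicates that holds of $(a,v)$ iff $(s,a)$ is viable or $v\equiv q_1+\cdots+q_m\pmod2$. At each state, interpret $C$ as $\chi_m$, for the least $m\ge1$ beyond which all bits are $0$. Then $C$ holds of exactly the sound objects. For each fixed $m$, it agrees with $\chi_m$ with probability at least $1-2^{1-m}$. This proves (a). Part (c) is proved just as Theorem~\ref{thm:neg}(d) was.

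For (b), every acceptable and viable plan is achieved by a simple contract that uses the defaults. Conversely, fix an equilibrium of a mechanism that does not mention $C$. Since $\Lambda$ is finite, it omits some $Q_m$. Flipping $q_m$ changes no agent's cell and, by Lemma~\ref{lem:flip}, does not change the true sentence in $\Lambda$. So, conditional on all the other coordinates, the chosen object is independent of $q_m$. Under the same conditioning, each version of a nonviable deal is unsound with probability at least $p_m(k_m)$. Hence (\ref{eq:lemon}) holds with $k=k_m$ and $p=p_m$. By Lemma~\ref{lem:collapse}, the induced plan is acceptable and viable.
\end{proof}

\end{document}
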